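\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the leaves of foliations with nef anti-canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Druel: on a complex projective manifold, a non-trivial foliation whose anti-canonical bundle is nef and big is singular and has no compact leaf. The proof uses only the Kawamata--Viehweg vanishing theorem and H\"ormander's $L^2$ estimate on a single leaf.
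\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Positivity of the anti-canonical class $-K_\sF=c_1(\sF)$ of a holomorphic foliation $\sF$ tends to force singularities. The model is Miyaoka's theorem \cite{miyaoka} that the relative anti-canonical bundle of a smooth projective fibration over a complete curve is never ample. In \cite[Theorem 1.1]{druel17}, Druel extended it to foliations.

\begin{thm}[Druel]\label{thm:main}
Let $\sF$ be a foliation of codimension $q$ on a complex projective manifold $X$, where $0<q<\dim X$. If $\sF$ is regular, or if it has a compact leaf, then $-K_\sF$ cannot be nef and big.
\end{thm}

The proof in \cite{druel17} goes through the algebraic part $\sH$ of $\sF$. One shows that $\sH$ has a compact leaf, that $K_\sH\equiv K_\sF$, and that the theorem holds for $\sH$. This requires the family of leaves in the Chow variety, restriction theorems for Harder--Narasimhan filtrations, the algebraicity criterion of Bogomolov--McQuillan and Bost, and weak positivity of direct images. In \cite[Section 4]{druel19}, the comparison of canonical classes was shortened by means of the algebraicity theorem of Campana and P\u{a}un \cite{cp}. In \cite[Proposition 4.2]{liu}, Liu combined that theorem with \cite[Theorem 5.1]{ad} to obtain a related statement on singular varieties. The finer results of Iwai \cite{iwai} and Ou \cite{ou} start from Druel's reduction. All the proofs of the regular case that we know thus depend on an algebraicity theorem and on positivity theorems for fibrations.

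The purpose of this note is to give a proof that needs neither. If $-K_\sF$ is nef and big and $\sF$ has rank $r<\dim X$, then $H^r\big(X,\sO_X(K_\sF)\big)=0$ by Kawamata--Viehweg vanishing. Hence it is enough to establish the next statement.

\begin{thm}\label{thm:nonvanishing}
Let $\sF$ be a foliation of rank $r\ge 1$ on a complex projective manifold $X$, with $-K_\sF$ nef. Assume that the closure of some leaf is disjoint from the singular set of $\sF$. Then $H^r\big(X,\sO_X(K_\sF)\big)\neq 0$.
\end{thm}

Theorem \ref{thm:nonvanishing} also bounds the numerical dimension of $-K_\sF$. This recovers the inequality asked for in \cite[Question 7.4]{druel17} and proved by Iwai in \cite[Theorem 1.6]{iwai}.

\begin{cor}\label{cor:dimension}
Under the assumptions of Theorem \ref{thm:nonvanishing}, we have $\kappa(X,-K_\sF)\le\nu(-K_\sF)\le r$.
\end{cor}

For a compact leaf, Theorem \ref{thm:nonvanishing} is known, and nefness is not needed. If the group vanishes, then the volume form of the leaf is exact, which is absurd. This argument appears in the proof of \cite[Proposition 3.1]{druel19} (see also \cite[Theorem 5.6]{lpt} and \cite[Proposition 3.3]{ek}). Our contribution is to make it work on a non-compact leaf $L$. There the volume form has a \emph{bounded} primitive, and we integrate it against $|s|^p$, where $s$ is a holomorphic section over $L$ of an ample line bundle. The error term in Stokes' formula has relative size $O(\sqrt p)$, so a contradiction results as soon as $|s|^p$ is integrable for a small enough $p$. Nefness provides such sections.

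\begin{prop}\label{prop:sections}
Let $X$ and $\sF$ be as in Theorem \ref{thm:nonvanishing}, and let $L$ be a leaf whose closure is disjoint from the singular set. There is a hermitian line bundle $\sA$ on $X$, with positive curvature form $\omega$, having the following property. For arbitrarily small $p>0$, there is a non-zero holomorphic section $s$ of $\sA_{|L}$ with $\int_L|s|^p\,\omega^r<\infty$.
\end{prop}

Such sections need not exist on a negatively curved manifold.

\begin{exmp}
Let $k>0$, and equip the trivial line bundle on the unit disc with the metric $|1|=(1-|z|^2)^k$. Its curvature $\omega$ is a multiple of the Poincar\'e form. A non-zero holomorphic section with $\int|s|^p\,\omega<\infty$ exists only when $p>1/k$.
\end{exmp}

Several ideas below come from elsewhere. The use of a bounded primitive is modelled on Gromov's work \cite{gromov}. That nefness should rule out such a primitive was suggested by the theorem of Demailly, Peternell and Schneider \cite{dps} on the growth of fundamental groups, although we do not use their Monge--Amp\`ere method. Holomorphic sections on leaves were constructed by $L^2$ methods by Deroin \cite{deroin}. The device of taking one section as the weight for the next, and then applying H\"older's inequality, is borrowed from the proof of the $L^{2/m}$ extension theorem by Berndtsson and P\u{a}un \cite{bp}. There the exponent is fixed and the norm improves; here it is the exponent that improves.

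Section 2 fixes the terminology, states the two theorems that we quote, and treats compact leaves. Section 3 contains the integration by parts. Proposition \ref{prop:sections} is proved in Section 4, and the remaining statements in Section 5.

\medskip

All manifolds are complex and connected.

\section{Recollection: Foliations and vanishing theorems}

\subsection{Foliations}

\begin{defn}
A \emph{foliation} of rank $r$ on a projective manifold $X$ is a saturated subsheaf $\sF\subset T_X$ of rank $r$ that is stable under the Lie bracket. Its \emph{codimension} is $\dim X-r$, and its \emph{canonical class} is given by $\sO_X(-K_\sF)\cong\det(\sF)$. We write $X^\circ$ for the largest open set on which $\sF$ is a subbundle of $T_X$. The \emph{singular set} $X\setminus X^\circ$ has codimension at least $2$, and $\sF$ is \emph{regular} if it is empty.

A \emph{leaf} is a maximal connected immersed submanifold $L$ of $X^\circ$ with $T_L=\sF_{|L}$. It always carries its manifold topology. We write $L\Subset X^\circ$ if the closure of $L$ in $X$ is contained in $X^\circ$. In that case every continuous function on $X^\circ$ is bounded on $L$.
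\end{defn}

The next lemma is the argument of \cite[Proposition 3.1]{druel19}, keeping track of a bound.

\begin{lemma}\label{lemma:primitive}
Let $\sF$ be a foliation of rank $r\ge1$ on a projective manifold $X$, let $\omega$ be a K\"ahler form on $X$, and let $L\Subset X^\circ$ be a leaf. If $H^r\big(X,\sO_X(K_\sF)\big)=0$, then $\omega^r_{|L}=d\eta$ for a smooth $(r,r-1)$-form $\eta$ on $L$ that is bounded with respect to $\omega_{|L}$.
\end{lemma}

\begin{proof}
Restricting $r$-forms to $\sF$ defines a morphism $v\colon\Omega^r_X\to\sO_X(K_\sF)$ over $X^\circ$, which extends to $X$ by Hartogs' theorem. Regard $\omega^r$ as a $\dbar$-closed $(0,r)$-form with values in $\Omega_X^r$. Then $v(\omega^r)$ is $\dbar$-closed, so the assumption gives $v(\omega^r)=\dbar\beta$ for a smooth $(0,r-1)$-form $\beta$ on $X$ with values in $\sO_X(K_\sF)$.

Along $L$ we have $\sO_X(K_\sF)_{|L}=\Omega^r_L$, and $v$ is the pull-back of forms. So $\beta$ restricts to an $(r,r-1)$-form $\eta$ on $L$ with $d\eta=\dbar\eta=\omega^r_{|L}$. The norm of $\eta$ is the restriction to $L$ of a continuous function on $X^\circ$, namely the norm of the image of $\beta$ in $\wedge^{r-1}\overline{\sF}{}^*\otimes\wedge^r\sF^*$. It is therefore bounded.
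\end{proof}

\subsection{Vanishing theorems}

The \emph{numerical dimension} $\nu(D)$ of a nef divisor $D$ on $X$ is the largest $k\ge 0$ with $D^k\not\equiv0$. One has $\kappa(X,D)\le\nu(D)$, and $D$ is big if and only if $\nu(D)=\dim X$.

\begin{thm}[{Kawamata--Viehweg \cite{kawamata,viehweg}, see \cite[Section 4.3]{lazarsfeld}}]\label{thm:KV}
If $D$ is a nef and big divisor on a projective manifold $X$, then $H^j\big(X,\sO_X(-D)\big)=0$ for $j<\dim X$. If $D$ is only nef, the same holds for $j<\nu(D)$.
\end{thm}

The second assertion is used only for Corollary \ref{cor:dimension}.

\begin{rem}
The volume form of a compact manifold is not exact. So Lemma \ref{lemma:primitive} and Theorem \ref{thm:KV} already prove Theorem \ref{thm:main} when $\sF$ has a compact leaf.
\end{rem}

Hermitian metrics on line bundles are smooth. The curvature form of such a metric is $-i\partial\dbar\log|e|^2$, where $e$ is a local holomorphic frame. A function $\psi\not\equiv-\infty$ is \emph{quasi-psh} if it is locally the sum of a plurisubharmonic function and a smooth function.

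\begin{thm}[{H\"ormander, Andreotti--Vesentini, Demailly \cite[Th\'eor\`eme 5.1]{demailly}}]\label{thm:L2}
Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $r$, and let $\sE$ be a hermitian line bundle on $M$ with curvature form $\Theta$. Let $\psi$ be a quasi-psh function such that $\Theta+i\partial\dbar\psi\ge c\,\omega$ as currents, for a constant $c>0$. Let $g$ be an $\sE$-valued $(r,1)$-form with $\int_M|g|^2e^{-\psi}\omega^r<\infty$ and $\dbar g=0$ in the sense of currents. Then there is an $\sE$-valued $(r,0)$-form $u$ such that
$$\dbar u=g\qquad\text{and}\qquad\int_M|u|^2e^{-\psi}\omega^r\le\frac1c\int_M|g|^2e^{-\psi}\omega^r.$$
\end{thm}

\section{Integrable sections on a leaf}

This section does not use nefness. The following notation is in force here and in Section 4.

\begin{notation}\label{notation}
Let $\sF$ be a foliation of rank $r\ge1$ on a projective manifold $X$, and let $L\Subset X^\circ$ be a leaf. Let $\sA$ be an ample line bundle on $X$, with a hermitian metric whose curvature form $\omega$ is positive. We also write $\omega$ for the induced K\"ahler form on $L$. Functions on $L$ are integrated against $\omega^r$. The norm of a $(0,1)$-form $\alpha$ on $L$ is given by $|\alpha|^2\,\omega^r=r\,i\,\bar\alpha\wedge\alpha\wedge\omega^{r-1}$.

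For $p>0$, an \emph{$L^p$ section} means a holomorphic section $s$ of $\sA_{|L}$ with $\int_L|s|^p<\infty$.
\end{notation}

\begin{lemma}\label{lemma:complete}
The K\"ahler manifold $(L,\omega)$ is complete. If $s$ is an $L^p$ section, then $\{|s|^p\ge\varepsilon\}$ is a compact subset of $L$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Cover the closure of $L$ by finitely many foliated charts, each relatively compact in a larger foliated chart on which $\sA$ is trivial. We find a constant $a\ge1$ such that every $x\in L$ is the centre of a coordinate unit ball $B_x\subset L$ on which $\omega$ lies between $a^{-1}$ and $a$ times the euclidean form, and on which $\sA$ has a holomorphic frame with norm between $a^{-1}$ and $a$. In particular, all metric balls in $L$ of some fixed radius are relatively compact, so $L$ is complete.

The mean value inequality gives $|s(x)|^p\le a'\int_{B_x}|s|^p$, with $a'$ independent of $x$. The $B_x$ have uniformly bounded diameter, so they leave every compact subset of $L$ as $x$ goes to infinity. Hence $|s(x)|\to0$ at infinity.
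\end{proof}

Both parts of the next lemma come from one integration by parts, applied to two primitives of $\omega^r$.

\begin{lemma}\label{lemma:stokes}
Let $s$ be a non-zero $L^p$ section, and set $\alpha:=\dbar\log|s|$ on $\{s\neq0\}$.
\begin{enumerate}
\item We have $\displaystyle\int_L|s|^p|\alpha|^2=\frac{r}{2p}\int_L|s|^p$.
\item If $\omega^r=d\eta$ for a bounded smooth $(r,r-1)$-form $\eta$ on $L$, then $p$ is bounded below by a positive constant depending only on $r$ and $\sup_L|\eta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varepsilon>0$, set $\chi_\varepsilon:=\max(|s|^p-\varepsilon,0)$. By Lemma \ref{lemma:complete}, this is a Lipschitz function with compact support in $\{s\ne0\}$. It increases to $|s|^p$ as $\varepsilon$ decreases to $0$. If $\gamma$ is a smooth $(r,r-1)$-form on $\{s\neq0\}$ with $d\gamma=\omega^r$, then Stokes' formula gives
\begin{equation}\label{eq:stokes}
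\int_L\chi_\varepsilon\,\omega^r=-\int_L\dbar\chi_\varepsilon\wedge\gamma=-p\int_{\{|s|^p>\varepsilon\}}|s|^p\,\alpha\wedge\gamma.
\end{equation}

On $\{s\ne0\}$ we have $\omega=-2i\partial\dbar\log|s|=2i\,d\bar\alpha$. So we may take $\gamma=2i\,\bar\alpha\wedge\omega^{r-1}$, for which $-\alpha\wedge\gamma=\frac2r|\alpha|^2\omega^r$. Then (1) follows from \eqref{eq:stokes} by monotone convergence.

For (2), take $\gamma=\eta$. We have $|\alpha\wedge\eta/\omega^r|\le b\,|\alpha|$, where $b>0$ depends only on $r$ and $\sup_L|\eta|$. From \eqref{eq:stokes}, the Cauchy--Schwarz inequality and (1), we get
$$\int_L|s|^p\le pb\int_L|s|^p|\alpha|\le pb\,\sqrt{\frac r{2p}}\,\int_L|s|^p.$$
Thus $p\ge 2/(rb^2)$.
\end{proof}

\section{Leaves of foliations with nef anti-canonical bundle}

We keep Notation \ref{notation}, and assume from now on that $-K_\sF$ is nef. This assumption enters only through the following form of Theorem \ref{thm:L2}.

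\begin{lemma}\label{lemma:dbar}
For every $c>0$ there is a constant $C>0$ with the following property. Let $\psi$ be any quasi-psh function on $L$ with $\omega+i\partial\dbar\psi\ge c\,\omega$, and let $f$ be any $\mathcal C^1$ section of $\sA_{|L}$ with $\int_L|\dbar f|^2e^{-\psi}<\infty$. Then there is a holomorphic section $s$ of $\sA_{|L}$ such that
$$\int_L|f-s|^2e^{-\psi}\le C\int_L|\dbar f|^2e^{-\psi}.$$
\end{lemma}

\begin{proof}
Pick an integer $m\ge2/c$. Since $\sA\otimes\sO_X(-mK_\sF)$ is ample, $\sO_X(-K_\sF)$ has a hermitian metric with curvature form at least $-\frac1m\omega\ge-\frac c2\omega$. The curvature form $\Theta$ of $\sE:=\big(\sA\otimes\sO_X(-K_\sF)\big)_{|L}$ then satisfies $\Theta+i\partial\dbar\psi\ge\frac c2\omega$.

We have $\Omega^r_L\otimes\sE=\sA_{|L}$, so $\sA$-valued $(0,k)$-forms on $L$ are the same as $\sE$-valued $(r,k)$-forms. The two pointwise norms differ by the ratio of two metrics on $\det(\sF)_{|X^\circ}$: the one just chosen and the one induced by $\omega$. As $L\Subset X^\circ$, this ratio and its inverse are bounded on $L$, and they do not involve $\psi$ or $f$. Since $L$ is complete, Theorem \ref{thm:L2} applies to $g=\dbar f$. If $u$ is the solution it provides, then $s:=f-u$ is holomorphic and satisfies the required estimate.
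\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sections}]
We first construct an $L^2$ section, and then lower the exponent.

\medskip

\noindent\textbf{Step 1}. This is the usual construction with a logarithmic pole. Let $z$ be coordinates identifying an open subset of $L$ with the unit ball, and let $\theta\ge0$ be a smooth function with compact support in this ball, equal to $1$ near $z=0$. The function $\psi:=r\theta\log|z|^2\le0$, extended by zero, has compact support, is plurisubharmonic near $z=0$, and is smooth elsewhere. After replacing $(\sA,\omega)$ with $(\sA^{\otimes k},k\omega)$ for a large $k$, we may therefore assume that $\omega+i\partial\dbar\psi\ge\frac12\omega$. The hermitian line bundle $\sA$ will not change again.

Let $e$ be a holomorphic frame of $\sA_{|L}$ on the ball, and set $f:=\theta e$. The form $\dbar f$ has compact support and vanishes near $z=0$. So Lemma \ref{lemma:dbar} gives a holomorphic section $s$ with $\int_L|f-s|^2e^{-\psi}<\infty$. It is an $L^2$ section because $\psi\le0$. It is non-zero because $|f|^2e^{-\psi}$ is comparable to $|z|^{-2r}$ near $z=0$, hence not integrable.

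\medskip

\noindent\textbf{Step 2}. Let $P$ be the set of $p\in(0,2]$ for which a non-zero $L^p$ section exists. By Step 1, $2\in P$. Suppose, for a contradiction, that $p_0:=\inf P>0$. Let $C$ be the constant of Lemma \ref{lemma:dbar} for $c=p_0/4$, and fix $\delta$ with
$$0<\delta\le p_0/4\qquad\text{and}\qquad Cr\delta^2<2p_0.$$
We will show that $p/(1+\delta)\in P$ for every $p\in P$. As $\delta$ does not depend on $p$, this contradicts $p_0>0$.

Let $p\in P$, and let $s$ be a non-zero $L^p$ section. Set
$$t:=1+\delta-\frac p2,\qquad\psi:=t\log|s|^2,\qquad f:=|s|^\delta s.$$
We have $t>0$ and $i\partial\dbar\log|s|^2\ge-\omega$. So $\psi$ is quasi-psh, and
$$\omega+i\partial\dbar\psi\ge(1-t)\,\omega=\Big(\frac p2-\delta\Big)\omega\ge\frac{p_0}4\,\omega.$$
The section $f$ is of class $\mathcal C^1$, since the function $w\mapsto|w|^\delta w$ on $\mathbb C$ is. Away from the zeros of $s$, we have $|f|^2e^{-\psi}=|s|^p$ and $\dbar f=\delta\,\alpha\otimes f$, where $\alpha=\dbar\log|s|$. Hence, by Lemma \ref{lemma:stokes}(1),
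$$\int_L|\dbar f|^2e^{-\psi}=\delta^2\int_L|s|^p|\alpha|^2=\frac{r\delta^2}{2p}\int_L|s|^p=\frac{r\delta^2}{2p}\int_L|f|^2e^{-\psi}.$$
By Lemma \ref{lemma:dbar} and the choice of $\delta$, there is a holomorphic section $s'$ of $\sA_{|L}$ with
$$\int_L|f-s'|^2e^{-\psi}<\int_L|f|^2e^{-\psi}<\infty.$$
The first inequality is strict, so $s'\neq0$. By the triangle inequality, $\int_L|s'|^2|s|^{-2t}<\infty$.

Finally, set $p':=p/(1+\delta)<2$. Then $tp'=p\,(1-p'/2)$, and H\"older's inequality gives
$$\int_L|s'|^{p'}=\int_L\big(|s'|^2|s|^{-2t}\big)^{p'/2}\big(|s|^p\big)^{1-p'/2}\le\Big(\int_L|s'|^2|s|^{-2t}\Big)^{p'/2}\Big(\int_L|s|^p\Big)^{1-p'/2}<\infty.$$
Thus $p'\in P$, as claimed.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:nonvanishing}]
Let $L\Subset X^\circ$ be a leaf, and let $\sA$ and $\omega$ be given by Proposition \ref{prop:sections}. Assume that $H^r\big(X,\sO_X(K_\sF)\big)=0$. By Lemma \ref{lemma:primitive}, $\omega^r_{|L}$ has a bounded primitive of type $(r,r-1)$. By Lemma \ref{lemma:stokes}(2), there is then no non-zero $L^p$ section once $p$ is small enough. This contradicts Proposition \ref{prop:sections}.
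\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The rank $r=\dim X-q$ of $\sF$ satisfies $0<r<\dim X$. There is a leaf $L\Subset X^\circ$: any leaf if $\sF$ is regular, and the given compact leaf otherwise. If $-K_\sF$ were nef and big, then $H^r\big(X,\sO_X(K_\sF)\big)$ would be non-zero by Theorem \ref{thm:nonvanishing}, and zero by Theorem \ref{thm:KV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
If $r<\nu(-K_\sF)$, then $H^r\big(X,\sO_X(K_\sF)\big)=0$ by the second assertion of Theorem \ref{thm:KV}. Theorem \ref{thm:nonvanishing} rules this out.
\end{proof}

\end{document}
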